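\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\Lam}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Navier--Stokes--Poisson flows with sublinear bulk viscosity]{Global Strong and Weak Solutions to the 2D Compressible Navier--Stokes--Poisson System in Bounded Domains with Linear or Sublinear Bulk Viscosity}
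\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional compressible Navier--Stokes--Poisson system in a smooth bounded connected domain, with Navier-slip boundary conditions, a non-flat doping profile and pressure $\rho^\gamma$, $\gamma\ge1$. For arbitrarily large data with vacuum, we obtain a unique global strong solution and a global weak solution for bulk viscosities as small as $\rho(\log\rho)^{-1/4}$ at large density. All powers $\rho^\beta$ with $\beta\ge1$ are covered, and for $\gamma>1$ the density is bounded uniformly in time. Earlier results for this system need superlinear growth.

The main step lowers the known loss $R\log R$ in the estimate of the effective viscous flux, where $R$ bounds the density, to $R(\log R)^{3/4}$. For this we measure the momentum at each length scale relative to a different reference velocity, obtained by applying a resolvent of the viscous operator to the solution.
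\end{abstract}
\maketitle

\section{Introduction}

A viscous gas of charged particles moving against a fixed background charge $b(x)>0$ is described by
\begin{equation}\label{nsp}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla P=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\Div u\big)+\rho\nabla\Phi,\\
\Delta\Phi=\rho-b(x).
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the zero-mean electric potential $\Phi$. We take $P=\rho^\gamma$ with $\gamma\ge1$ and a constant $\mu>0$. The domain $\Om\subset\mathbb R^2$ is bounded, connected and smooth, and it may have holes. We prescribe
\begin{equation}\label{ic}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0,\qquad \int_\Om\rho_0=\int_\Om b,
\end{equation}
and
\begin{equation}\label{bc}
u\cdot n=0,\qquad \curl u=-Au\cdot n^\perp,\qquad \partial_n\Phi=0\qquad\text{on }\pO.
\end{equation}
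Here $n$ is the outer normal, $n^\perp=(n_2,-n_1)$, $\curl u=\partial_2u_1-\partial_1u_2$, and $A\ge0$ is smooth.

The bulk viscosity $\lambda\ge0$ belongs to $C^1([0,\infty))\cap C^\infty((0,\infty))$. With $\nu=2\mu+\lambda$, we assume that for some $\beta\ge1$, $C_0\ge1$ and all $s\ge0$,
\begin{equation}\label{law}
|s\lambda'(s)|\le C_0\nu(s),\qquad
\frac{s^\beta}{C_0\log^{1/4}(e+s)}\le\nu(s)\le C_0(1+s)^\beta\log^{C_0}(e+s).
\end{equation}
The main examples are
\[
\lambda(\rho)=\rho^\beta\quad(\beta\ge1),\qquad\qquad
\lambda(\rho)=\rho\log^{\kappa}(e+\rho)\quad(\kappa\ge-\tfrac14).
\]

For the compressible Navier--Stokes equations with constant viscosities, global regularity is known under smallness assumptions \cite{MN,Hoff}, while general large data lead to weak solutions \cite{Lions}. Vaigant and Kazhikhov \cite{VK} found that in two dimensions the law $\lambda=\rho^\beta$, $\beta>3$, gives global strong solutions of any size. Weak solutions and vacuum were treated in \cite{Per,JWX}, and Huang and Li \cite{HL} reached $\beta>4/3$. Fan, Li and Li \cite{FLL} obtained this range in simply connected domains with slip conditions. See \cite{FLW,FJL} for time-uniform bounds and for domains with holes.

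Recently Fan, Jiang, Li and L\"u \cite{FJLL1,FJLL2} covered all $\beta>1$, and also $\rho\log^\kappa(e+\rho)$ with $\kappa>1/2$. The linear law $\lambda=\rho$ was then settled in two settings without boundary: on $\mathbb R^2$ by Li, Liang and Ye \cite{LLY}, and on $\mathbb T^2$, with a time-dependent density bound, by Fan, Huang and Lei \cite{FHL}. Lei and Song \cite{LS} admit some sublinear laws for a different model, the heat-conducting system with temperature-dependent conductivity.

For the Navier--Stokes--Poisson system, Du and Zhao \cite{DZ} constructed global strong and weak solutions of \eqref{nsp}--\eqref{bc} in simply connected domains for $\beta>4/3$ and $\gamma>1$. Their paper also surveys the earlier literature on this system. Han and Peng \cite{HP} treated general bulk viscosities in the periodic and Cauchy problems. The result closest to ours is due to Wang and Zhang \cite{WZ}. For smooth connected domains, $\gamma>1$ and $A\not\equiv0$, they proved global strong solvability and exponential convergence to equilibrium when $|s\lambda'|\le C(1+\lambda)$ and
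\begin{equation}\label{theta}
\theta(s):=\int_1^s\frac{\nu(z)}z\,dz
\end{equation}
grows at least like $s\log^\kappa s$ for some $\kappa>1/2$. This excludes $\lambda=\rho$.

We know of no large-data result without symmetry for the linear law in a domain with boundary. Nor do we know one for a sublinear law in any two-dimensional barotropic problem, with or without the electric field. This paper provides both.

Let us explain the obstacle. Put $F=\nu\Div u-P$. Along a particle path, $\theta(\rho)$ changes at the rate $-F-P$. While $\rho\le R$, the estimates in \cite{WZ,LLY,FHL} essentially bound the time integral of $F$ by $R\log R$ times the dissipated energy. One factor $\log^{1/2}R$ comes from the failure of the embedding $H^1\subset L^\infty$. The other comes from a cubic term in the $H^1$ estimate of $u$. Doubling the density therefore costs an amount $\nu(R)/(R\log R)$ of energy. The sum of these costs over dyadic $R$ diverges for $\lambda=\rho$, but it converges for $\lambda=\rho\log^\kappa(e+\rho)$ whenever $\kappa<0$. We replace $R\log R$ by $R\log^{3/4}R$ in three steps.

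First, we regularize the velocity by $U_\tau=(1+\tau\Lam)^{-1}u$, where $\Lam$ is the viscous operator on $L^2(\rho\,dx)$ at the current time. In the acceleration of $U_\tau$, the cubic term is controlled by the part of $u$ that relaxes on the time scale $\tau$. By the spectral theorem these parts are square summable over dyadic $\tau$.

Second, we divide the length scales around a particle into blocks of logarithmic length $\log^{1/2}R$. On each block, $F$ is the time derivative of a potential of the relative momentum $\rho(u-U_\tau)$, up to the acceleration of $U_\tau$ and a small commutator. The parameter $\tau$ depends on the block and is constant in time.

Third, a Besov-type functional built from $u-U_\tau$ controls the values of these potentials at the ends of a time interval. The smallest scales are controlled by a second-order estimate that loses no power of $R$.

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, $\int$ for $\int_\Om dx$, and $\bar f$ for the mean of $f$. Further,
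\[
\dot f=D_tf=f_t+u\cdot\nabla f,\qquad \nabla^\perp=(\partial_2,-\partial_1),\qquad V=\{v\in H^1:\ v\cdot n=0\text{ on }\pO\},
\]
and $(v,w)_\rho=\int\rho\,v\cdot w$, with norm $\|\cdot\|_\rho$. We fix smooth extensions to $\overline\Om$ of $n$ and of $\mathbf a=An^\perp$, with $|n|=1$ near $\pO$.

\begin{defn}
A weak solution satisfies \eqref{nsp}--\eqref{bc} in the sense of distributions, the momentum equation being tested with fields tangent to $\pO$. It is a strong solution if the derivatives in \eqref{nsp} are functions and the equations hold almost everywhere.
\end{defn}

\begin{thm}\label{thm1}
Let $\gamma\ge1$ and $q>2$, and assume \eqref{law}. Let $0<b\in W^{1,q}$, $0\le\rho_0\in W^{1,q}$ and $u_0\in V$. Then \eqref{nsp}--\eqref{bc} has a unique global strong solution such that, for every $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\\
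\nabla\Phi\in C([0,T];W^{2,q}),\quad\nabla\Phi_t\in L^\infty(0,T;H^1),\\
u\in L^\infty(0,T;H^1)\cap L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\quad\sqrt t\,u_t\in L^2(0,T;H^1),\\
\rho u\in C([0,T];L^2),\quad\sqrt\rho\,u_t\in L^2(0,T;L^2).
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{mainbound}
\sup_{0\le t\le T}\big(\|\rho\|_\infty+\|u\|_{H^1}\big)\le C.
\end{equation}
The constant depends only on $\Om,A,\mu,\gamma,\beta,C_0$, $\int b$, $\|b\|_\infty$, $\|\rho_0\|_\infty$, $\|u_0\|_{H^1}$ and, if $\gamma=1$, on $T$. For $\gamma>1$ it is independent of $T$.
\end{thm}

\begin{thm}\label{thm2}
In Theorem \ref{thm1}, replace $\rho_0\in W^{1,q}$ by $\rho_0\in L^\infty$. Then there is a global weak solution satisfying \eqref{mainbound} and, for $0<s<T<\infty$ and $1\le p<\infty$,
\[
\begin{cases}
\rho\in C([0,T];L^p),\quad\nabla\Phi\in C([0,T];W^{1,p}),\\
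u_t\in L^2(s,T;L^2),\quad\nabla u\in L^\infty(s,T;L^p),\\
\curl u,\ F\in L^2(0,T;H^1)\cap L^{3/2}(0,T;L^\infty).
\end{cases}
\]
Also $\inf_{\Om\times(0,T)}\rho\ge C_T^{-1}\inf_\Om\rho_0$.
\end{thm}

Because \eqref{mainbound} is uniform in time, the large-time theorem of \cite{WZ} carries over.

\begin{cor}\label{cor}
In Theorem \ref{thm1}, suppose that $\gamma>1$, $A\not\equiv0$ and $\inf b>0$. Let $(\rho_s,\Phi_s)$ be the steady state, given by $\nabla\rho_s^\gamma=\rho_s\nabla\Phi_s$, $\Delta\Phi_s=\rho_s-b$, $\partial_n\Phi_s=0$. Then for $p<\infty$ and $t\ge1$,
\begin{equation}\label{decay}
\|\rho-\rho_s\|_p+\|u\|_{W^{1,p}}+\|\nabla(\Phi-\Phi_s)\|_{W^{1,p}}\le C_pe^{-c_pt}.
\end{equation}
\end{cor}

\begin{rmk}
Deleting the terms that contain $\Phi$ from the proofs gives Theorems \ref{thm1} and \ref{thm2} for the compressible Navier--Stokes equations. We do not reach any power law with $\beta<1$, and we do not claim that the exponent $1/4$ is optimal. Like \cite{WZ}, we assume a smooth boundary, whereas \cite{DZ} is stated for $C^{2,1}$ boundaries. Condition \eqref{law} contains the power and logarithmic laws listed in \cite{WZ}, but not every irregular law allowed there.
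\end{rmk}

Several parts of the proof have earlier sources. The moments of $\theta(\rho)$ plus the momentum potential go back to \cite{VK}. The commutator identity for the Neumann problem is from \cite{FJLL1}. Moment bounds with a loss $R^\eps$ and the count of dissipation over dyadic density levels appear in \cite{LLY}; see also \cite{FJLL2,FHL}. The use of the pressure as damping follows \cite{FLW}. The estimates for $\dot u$ follow \cite{Hoff}, with the boundary correction of \cite{CL} and logarithmic interpolation in the spirit of \cite{Des}. The splitting $u=U_\tau+(u-U_\tau)$ is the usual one in real interpolation, and a different interpolation argument for flows with rough density is in \cite{DW}. The part we believe to be new consists of Lemmas \ref{frame} and \ref{lyap} and Proposition \ref{key}.

Section \ref{s2} contains the analytic tools. The density bound is proved in Section \ref{s3} and the remaining a priori estimates in Section \ref{s4}. The solutions are constructed in Section \ref{s5}.

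\section{Preliminaries}\label{s2}

We start from the classical local theory for positive densities \cite{Sol,SS}; compare \cite[Lemma 2.1]{DZ}.

\begin{lem}\label{local}
Let $b$ be smooth, $\rho_0\in H^2$ and $\inf\rho_0>0$, and let $u_0\in H^2$ satisfy \eqref{bc}. Then \eqref{nsp}--\eqref{bc} has a unique solution on some interval $[0,T]$ with $\rho>0$ and
\[
\rho\in C([0,T];H^2)\cap C^1([0,T];H^1),\quad u\in C([0,T];H^2)\cap L^2(0,T;H^3),
\]
and $u_t\in C([0,T];L^2)\cap L^2(0,T;H^1)$. The time $T$ depends on $(\rho_0,u_0)$ only through $\|(\rho_0,u_0)\|_{H^2}$ and $\inf\rho_0$.
\end{lem}

We call such solutions \emph{regular}. The following estimates for $v\in V$ are standard \cite{Wahl,BKM,CL}. The topology of $\Om$ affects only their terms $\|v\|_2$. For $j=0,1$, $1<p<\infty$ and $q>2$,
\begin{align}
\|v\|_{W^{j+1,p}}&\le C\big(\|\Div v\|_{W^{j,p}}+\|\curl v\|_{W^{j,p}}+\|v\|_2\big),\label{divcurl}\\
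\|\nabla v\|_\infty&\le C\big(1+\|\Div v\|_\infty+\|\curl v\|_\infty+\|v\|_2\big)\log(e+\|v\|_{W^{2,q}}).\label{bkm}
\end{align}
We also use the following inequality, whose constant is independent of $s\ge2$:
\begin{equation}\label{gn}
\|f\|_s\le C\sqrt s\,\|f\|_2^{2/s}\|f\|_{H^1}^{1-2/s}.
\end{equation}

\begin{lem}[cf.\ \cite{FJL}]\label{coer}
If $\rho\ge0$, $\int\rho\ge M^{-1}$ and $\int\rho\log(e+\rho)\le M$, then
\[
\|v\|_{H^1}\le C_M\big(\|\Div v\|_2+\|\curl v\|_2+\|v\|_\rho\big)\qquad(v\in V).
\]
\end{lem}
\begin{proof}
Otherwise there are $\rho_j,v_j$ with $\|v_j\|_{H^1}=1$ for which the sum on the right tends to zero. By \eqref{divcurl}, a subsequence converges in $H^1$ to a nonzero field $v$ with $\Div v=\curl v=0$. This field is analytic, so it is nonzero almost everywhere. By equi-integrability, $|\{\rho_j\ge c\}|\ge c$ for some $c>0$. Hence $\liminf\|v_j\|_{\rho_j}>0$, a contradiction.
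\end{proof}

\begin{lem}\label{product}
Let $R\ge e$. If $\|f\|_{H^1}\le X$, $\|g\|_2\le Y$ and $\|f\|_2\|g\|_4^2\le R^mXY^2$, then
\[
\|fg\|_2\le C_m(\log R)^{1/2}XY.
\]
\end{lem}
\begin{proof}
For $s\ge4$, H\"older's inequality and \eqref{gn} give
\[
\|fg\|_2\le\|f\|_s\|g\|_2^{1-4/s}\|g\|_4^{4/s}\le C\sqrt s\,R^{2m/s}XY.
\]
Take $s=4+\log R$.
\end{proof}

Put $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$ and
\[
\J(v,w)=\Div v\Div w-\partial_iv_j\partial_jw_i=\{v_1,w_2\}+\{w_1,v_2\},\qquad v^*=(-v_2,v_1).
\]
Then $\J(v,v)=2\det\nabla v$, $\J(v,v^*)=0$ and $\Div v^*=\curl v$.

\begin{lem}\label{jac}
Let $f,v,w\in H^1$. If $f\in H^1_0$, or if $v,w\in V$, then
\[
\Big|\int f\J(v,w)\Big|\le C\|f\|_{H^1}\|v\|_{H^1}\|w\|_{H^1}.
\]
\end{lem}
\begin{proof}
On $\mathbb R^2$, $|\int f\{g,h\}|\le C\|\nabla f\|_2\|\nabla g\|_2\|\nabla h\|_2$ by \cite{CLMS}. The corresponding bound by $H^1$ norms holds on $\Om$ when one of the three functions lies in $H_0^1$: extend that function by zero and the others by a Sobolev extension. This proves the first case, and it reduces the second to functions $f$ supported near $\pO$. There, writing the fields in the frame $(n,n^\perp)$ gives
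\[
\J(v,w)=\pm\big(\{v\cdot n,w\cdot n^\perp\}+\{w\cdot n,v\cdot n^\perp\}\big)+O\big(|v||\nabla w|+|\nabla v||w|+|v||w|\big).
\]
Since $v\cdot n,\,w\cdot n\in H_0^1$, the claim follows.
\end{proof}

For a vector field $f$, let $\Q f$ be the zero-mean function such that $\int(\nabla\Q f-f)\cdot\nabla\phi=0$ for all smooth $\phi$. Then $\|\Q f\|_{W^{1,p}}\le C_p\|f\|_p$ for $1<p<\infty$. Also $\Q\nabla g=g-\bar g$, and $\Q\nabla^\perp g=0$ if $g$ vanishes on $\pO$. In terms of the Neumann function $N$, we have $\Q f(x)=\int\nabla_yN(x,y)\cdot f(y)\,dy$. We use the classical bounds for smooth domains
\begin{equation}\label{green}
|\nabla_yN(x,y)|\le C|x-y|^{-1},\qquad|\nabla_x\nabla_yN(x,y)|\le C|x-y|^{-2}.
\end{equation}

Fix $\varphi\in C_c^\infty(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1$. Given a center $x\in\overline\Om$ and $0<r\le1$, set
\[
w_r(y)=\varphi\Big(\frac{y-x}r\Big),\qquad \av g_r=\frac{\int w_rg}{\int w_r}.
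\]
Note that $\int w_r\ge cr^2$.

\begin{lem}\label{means}
Let $0<r\le r'\le1$ and $0\le\rho\le R$. Then
\begin{gather}
|\av g_r-\av g_{r'}|\le C\Big(1+\log\frac{r'}r\Big)^{1/2}\|\nabla g\|_2,\qquad|g(x)-\av g_r|\le Cr^{1/2}\|\nabla g\|_4,\label{m1}\\
|\av{\Q f}_r|\le Cr^{-1}\|f\|_1,\label{m2}\\
|\Q(\rho v)(x)-\av{\Q(\rho v)}_r|\le C\big(R^{1/2}\|v\|_\rho+Rr\|\nabla v\|_2\big).\label{m3}
\end{gather}
\end{lem}
\begin{proof}
Extend $g$ and $v$ to $\mathbb R^2$ with comparable norms of the gradients. By Poincar\'e's inequality, $\av g_r$ differs from the mean of $g$ over $\partial B_{2r}(x)$ by at most $C\|\nabla g\|_2$. Two circular means differ by at most the integral of $|\nabla g|/|y-x|$ over the annulus between the circles. This gives the first bound in \eqref{m1}. The second is Morrey's inequality, and \eqref{m2} follows from \eqref{green}.

For \eqref{m3}, let $x'\in\overline\Om\cap B_{2r}(x)$ and $B=B_{4r}(x)$, and extend $\rho$ by zero. By \eqref{green}, the points $y\notin B$ contribute to $\Q(\rho v)(x)-\Q(\rho v)(x')$ at most
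\[
Cr\int_{B^c}\frac{\rho|v|}{|x-y|^2}\,dy\le CR^{1/2}\|v\|_\rho.
\]
Let $v_B$ be the mean of $v$ on $B$. For $z=x$ or $z=x'$,
\[
\int_B\frac{\rho|v|}{|z-y|}\,dy\le CRr^{1/2}\|v-v_B\|_{L^4(B)}+C|v_B|\Big(R\int_B\rho\Big)^{1/2}.
\]
We conclude with $\|v-v_B\|_{L^4(B)}\le Cr^{1/2}\|\nabla v\|_2$ and $|v_B|(\int_B\rho)^{1/2}\le\|v\|_\rho+CR^{1/2}r\|\nabla v\|_2$.
\end{proof}

Finally we collect some transport identities. Let $(\rho,u)$ be regular, $d=\Div u$ and $\D=D_t+d$. Thus $\D(\rho v)=\rho D_tv$ and $\frac d{dt}\int f=\int\D f$. Direct calculation gives
\begin{equation}\label{comm}
\begin{aligned}
\Div D_tv&=D_t\Div v+d\Div v-\J(u,v),\\
\curl D_tv&=D_t\curl v+d\curl v-\J(u,v^*),\\
\D\nabla f&=\nabla\dot f+d\nabla f-(\nabla u)^T\nabla f,
\end{aligned}
\end{equation}
where $((\nabla u)^T\nabla f)_j=\partial_ju_i\partial_if$. If $v$ is tangent, then $D_tv\cdot n=-v\cdot(u\cdot\nabla n)$ on $\pO$.

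\begin{lem}\label{transport}
\textup{(a)} If $\phi\in V$ and $g=0$ on $\pO$, then
\begin{align*}
\int\phi\cdot\D\nabla f&=-\int\big(\dot f\Div\phi+f\J(u,\phi)\big)+\int_{\pO}f\,u\cdot(\phi\cdot\nabla n),\\
\int\phi\cdot\D\nabla^\perp g&=-\int\big(\dot g\curl\phi+g\J(u,\phi^*)\big).
\end{align*}
\textup{(b)} If $\xi=\Q(\rho v)$, then
\[
D_t\xi=\Q(\rho D_tv)+\Q\mathbf r-\overline{\xi d},\qquad|\mathbf r|\le C|\nabla u|\big(|\nabla\xi|+\rho|v|\big).
\]
\textup{(c)} If the averages are centered at a particle path $X(t)$ and $r$ is constant, then
\[
\Big|\frac d{dt}\av\xi_r-\av{D_t\xi}_r\Big|\le\frac Cr\big(\|\nabla u\|_2+|u(X)-\av u_r|\big)\|\nabla\xi\|_2.
\]
\end{lem}
\begin{proof}
By density it suffices to consider smooth functions. If $f$ and $g$ only have first derivatives in $L^2$, the left sides in (a) are understood in the duality of $V$.

(a) Use \eqref{comm}, the identities $\Div(d\phi-\phi\cdot\nabla u)=\J(u,\phi)$ and $\phi\cdot\nabla^\perp g=\phi^*\cdot\nabla g$, and integrate by parts.

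(b) Write $\rho v=\nabla\xi+m$, where $\Div m=0$ and $m\cdot n=0$. Then
\[
\D m=m_t+m\cdot\nabla u+\nabla^\perp(u_2m_1-u_1m_2).
\]
The function $u_2m_1-u_1m_2$ vanishes on $\pO$, so $\Q\D m=\Q(m\cdot\nabla u)$. Apply $\Q\D$ to the decomposition of $\rho v$. By \eqref{comm} we get (b) with $\mathbf r=(\nabla u)^T\nabla\xi-d\nabla\xi-m\cdot\nabla u$.

(c) The difference equals $(\int w_r)^{-1}\int(\xi-\av\xi_r)\D w_r$. On $B_{2r}(X)$ we have $|\D w_r|\le C(r^{-1}|u-u(X)|+|d|)$, and $\D w_r=0$ elsewhere. Apply Poincar\'e's inequality to $\xi-\av\xi_r$ and $u-\av u_r$.
\end{proof}

\section{A Priori Estimates (I): The Density Bound}\label{s3}

Let $(\rho,u,\Phi)$ be a regular solution on $[0,T]$. Unless stated otherwise, constants depend only on the data listed after \eqref{mainbound}, and not on $T$ or $\inf\rho_0$. The number $R$ is always larger than a constant of this kind, and
\[
L=\log R.
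\]
Put $\omega=\curl u$, $\tilde u=\dot u-\nabla\Phi$ and
\[
\Gamma=\int(\nu d^2+\mu\omega^2)+\mu\int_{\pO}A|u|^2 .
\]
The equations give
\begin{equation}\label{eqs}
D_t\theta(\rho)+P=-F,\qquad\rho\tilde u=\nabla F+\mu\nabla^\perp\omega,
\end{equation}
and therefore
\begin{equation}\label{weak}
(\tilde u,\phi)_\rho=-\int(F\Div\phi+\mu\omega\curl\phi)-\mu\int_{\pO}Au\cdot\phi\qquad(\phi\in V).
\end{equation}
Since $\omega+\mathbf a\cdot u$ vanishes on $\pO$,
\begin{equation}\label{rep}
\Q(\rho\dot u)=F-\bar F+h,\qquad h=\Q\big(\rho\nabla\Phi-\mu\nabla^\perp(\mathbf a\cdot u)\big).
\end{equation}
Together with \eqref{eqs}, this yields for $1<p<\infty$
\begin{equation}\label{ell}
\|\nabla F\|_p+\|\nabla\omega\|_p\le C_p\big(\|\rho\dot u\|_p+\|\rho\nabla\Phi\|_p+\|u\|_{W^{1,p}}\big).
\end{equation}

\begin{lem}\label{energy}
We have $\|u\|_{H^1}^2\le C(1+\Gamma)$ and
\[
\sup_{[0,T]}\int\big(\rho|u|^2+P+\rho\log(e+\rho)+|\nabla\Phi|^2\big)+\int_0^T\Gamma\,dt\le C.
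\]
\end{lem}
\begin{proof}
Take $\phi=u$ in \eqref{weak} and use $\Delta\Phi_t=-\Div(\rho u)$. This gives
\[
\frac d{dt}\int\Big(\frac12\rho|u|^2+\mathcal P(\rho)+\frac12|\nabla\Phi|^2\Big)+\Gamma=0,
\]
where $\mathcal P=\rho^\gamma/(\gamma-1)$ if $\gamma>1$ and $\mathcal P=\rho\log\rho$ if $\gamma=1$. The mass is conserved, so Lemma \ref{coer} applies and gives the first claim.
\end{proof}

To treat all $\gamma$ together, set
\[
(\eps,\chi,\Pi)=
\begin{cases}
\big(\min\{\frac1{10},\frac{\gamma-1}2\},\ 0,\ R^\eps\big),&\gamma>1,\\
\big(\frac1{10},\ 1,\ 1\big),&\gamma=1.
\end{cases}
\]
Most of this section uses the hypothesis
\begin{equation}\label{S}
\rho\le R,\qquad\big(1+\|\rho\|_8+\|P\|_8+\|\nu\|_8\big)^2\le R^\eps.
\end{equation}
We first show how to maintain its second part. Fix an integer $k\ge20(\beta+\gamma)/\eps$ and put
\[
\xi=\Q(\rho u),\qquad f=(\theta(\rho)+\xi)_+,\qquad Y=\int\rho f^k.
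\]

\begin{lem}\label{moment}
\textup{(a)} If $\rho\le R$ and $Y\le R^{\beta+1}$ at some time, then \eqref{S} holds at that time.

\textup{(b)} Suppose that $\rho\le R$ on $[t_0,t_1]$, that $\int_{t_0}^{t_1}(\Gamma+\chi)\,dt\le1/L$, and that $Y(t_0)\le(R/2)^{\beta+1}$. Then $Y\le R^{\beta+1}$ on $[t_0,t_1]$.
\end{lem}
\begin{proof}
Let $p=\beta k+1$ and $Y_*=\max\{Y,R^\beta\}$. All norms $\|\rho\|_s$ are bounded below by a multiple of the mass. By \eqref{law} and Lemma \ref{energy},
\begin{equation}\label{mo1}
\rho^\beta\le CL^{1/4}(1+f+|\xi|),\qquad f\le L^C\rho^\beta+|\xi|,\qquad
\|\xi\|_{2s}\le C_s\|\rho u\|_{\frac{2s}{s+1}}\le C_s\|\rho\|_s^{1/2}
\end{equation}
for $s>1$. Hence $\|\rho\|_p^p\le CL^{k/4}(1+Y+\|\rho\|_p^{1+k/2})$. As $1+k/2\le3p/4$, Young's inequality gives
\begin{equation}\label{mo2}
\|\rho\|_p^p\le CL^{k/4}Y_*.
\end{equation}
In case (a) this yields $\|\rho\|_p\le R^{3/k}$, and \eqref{S} follows from \eqref{law} and the choice of $k$.

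For (b), Lemma \ref{transport}(b), \eqref{eqs} and \eqref{rep} give
\[
D_t(\theta+\xi)+P=g_0-\bar F,\qquad g_0=\Q\mathbf r-\overline{\xi d}+h.
\]
For $s>2$, the operator $\Q$ maps $L^{2s/(s+2)}$ to $L^s$. Therefore
\[
\|g_0\|_s\le C_s\big(\|\nabla u\|_2\|\rho u\|_s+\|\rho\|_s\|\nabla\Phi\|_2+\|u\|_{H^1}\big).
\]
By H\"older's inequality, $\rho\le R$ and \eqref{gn},
\[
\|\rho u\|_s\le R^{1/(2L)}\|\rho\|_s^{1-1/(2L)}\|u\|_{2sL}\le C_sL^{1/2}\|\rho\|_s\|u\|_{H^1}.
\]
Also $|\bar F|\le C+C\Gamma\int\nu$. Interpolation between the mass and \eqref{mo2} gives $\int\nu\le L^CY_*^{(1-1/\beta)/k}\le Y_*^{1/k}$. Consequently
\[
|g_0-\bar F|\le(1+\Gamma)g_1+C\Gamma Y_*^{1/k},\qquad\|g_1\|_s\le C_sL^{1/2}\|\rho\|_s\quad(s>2),
\]
where $g_1=(|g_0|+C)/(1+\Gamma)$. Since $k+1\le p$, \eqref{mo2} implies
\[
I:=\int\rho f^{k-1}g_1\le CY^{1-1/k}\|\rho\|_p^{1/k}\|g_1\|_p\le CL^{3/4}Y_*.
\]
Thus
\begin{equation}\label{mo3}
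\frac1kY'+\int\rho Pf^{k-1}\le I+CL^{3/4}\Gamma Y_*.
\end{equation}

If $\gamma>1$, we claim that $I\le\int\rho Pf^{k-1}$ whenever $Y\ge R^\beta$. Let $s=\beta(k-1)+2$ and $M=\|\rho\|_s$. By \eqref{mo1} and H\"older's inequality,
\[
I\le L^CM^s,\qquad cM^{s+\gamma-1}\le\int\rho^{s+\gamma-1}\le L^C\Big(\int\rho Pf^{k-1}+M^s\Big).
\]
Here we used $1+\gamma+(k-1)/2\le s$. If $I>\int\rho Pf^{k-1}$, it follows that $M\le L^C$. But then $Y\le L^C(R^{\beta-1}M^s+M^{1+k/2})<R^\beta$. This proves the claim.

For every $\gamma\ge1$, \eqref{mo3} now gives $Y_*'\le CL^{3/4}(\Gamma+\chi)Y_*$ almost everywhere. Hence $Y_*\le e^{CL^{-1/4}}(R/2)^{\beta+1}\le R^{\beta+1}$.
\end{proof}

We turn to the derivatives of $u$. Define
\begin{gather*}
E=\Pi+\int\Big(\frac{F^2}\nu+\mu\omega^2\Big)+\mu\int_{\pO}A|u|^2,\qquad B=\|\dot u\|_\rho,\qquad \g=|\nabla u|+|u|+\frac P\nu,\\
H=R^{1/2}B+RE,\qquad W=L^{1/2}HE^{1/2},\qquad S=\frac{B^2}E+RLE.
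\end{gather*}
Note that $E\ge1$ and
\begin{equation}\label{HS}
H\le CL^{-1/2}S.
\end{equation}

\begin{lem}\label{static}
Under \eqref{S},
\begin{gather}
\int\frac{P^2}\nu\le C\Pi,\qquad\Gamma+\|u\|_{H^1}^2+\|\g\|_2^2\le CE\le C(\Gamma+\Pi),\label{st1}\\
\|F\|_{H^1}+\|\omega\|_{H^1}\le CH,\qquad\|\g\|_4^2+\|(|F|+|\omega|)\g\|_2\le CW.\label{st2}
\end{gather}
\end{lem}
\begin{proof}
The bound for $\int P^2/\nu$ follows from \eqref{S} if $\gamma>1$, and from \eqref{law} and Lemma \ref{energy} if $\gamma=1$. The rest of \eqref{st1} follows from $\nu d=F+P$.

We have $\|\nabla\Phi\|_{W^{1,8}}\le CR^{\eps/2}$ and $|\bar F|\le CR^\eps E^{1/2}$, so \eqref{ell} gives the first part of \eqref{st2}. Next, $\|F\|_2\le R^\beta E^{1/2}$. By \eqref{divcurl} and \eqref{gn}, this gives the crude bound $\|\g\|_4^2\le CR^\beta E^{1/2}H$. Lemma \ref{product} now yields $\|(|F|+|\omega|)\g\|_2\le CW$. Finally, $d^2\le C(|F|+P)|d|$ gives $\|d\|_4^2\le CW+CR^\eps$. Another use of \eqref{divcurl} completes the proof.
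\end{proof}

\begin{lem}\label{hoff}
On a time interval where \eqref{S} holds,
\begin{equation}\label{h1}
(\log E)'+S\le CRLE,\qquad|E'|\le CSE.
\end{equation}
Moreover, there is an absolutely continuous function $G\ge1$, comparable to $B^2+RE^2$ with constants independent of $R$, such that
\begin{equation}\label{h2}
G'+c\|\dot u\|_{H^1}^2\le CSG.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{comm} and the definition of $F$,
\begin{equation}\label{divdot}
\Div\dot u=\frac{\dot F}\nu-2\det\nabla u+\Big(1+\frac{\rho\lambda'}\nu\Big)d^2-\frac{\gamma Pd}\nu,\qquad\curl\dot u=\dot\omega+\omega d.
\end{equation}

\emph{Step 1.} Multiply the momentum equation by $\dot u$ to get
\[
B^2=-\int(F\Div\dot u+\mu\omega\curl\dot u)+\int_{\pO}(F\dot u\cdot n-\mu Au\cdot\dot u)+(\nabla\Phi,\dot u)_\rho.
\]
On $\pO$ we have $|\dot u\cdot n|\le C|u|^2$, and
\[
\int_{\pO}Au\cdot\dot u=\frac12\frac d{dt}\int_{\pO}A|u|^2-\frac13\int_{\pO}(n^\perp\cdot\nabla A)(u\cdot n^\perp)^3.
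\]
Insert \eqref{divdot} and use $|\D(1/\nu)|\le C|d|/\nu$ and $|F|/\nu\le C\g$. We obtain
\begin{align*}
|E'+2B^2|&\le C\int(|F|+|\omega|)\g^2+CHE+CR^\eps B\\
&\le CL^{1/2}HE+CR^\eps B\le B^2+CRLE^2.
\end{align*}
This proves \eqref{h1}.

\emph{Step 2.} Let $\mathbf k=(u\cdot(u\cdot\nabla n))n$ and $\hat u=\tilde u+\mathbf k$. Then $\hat u\in V$ and
\begin{equation}\label{hat}
\|\hat u-\dot u\|_\rho\le CR^\eps E,\qquad\|\hat u-\dot u\|_{H^1}\le CW.
\end{equation}
Apply $\D$ to
\[
\rho\tilde u=\nabla F+\mu\nabla^\perp(\omega+\mathbf a\cdot u)-\mu\nabla^\perp(\mathbf a\cdot u)
\]
and test with $\phi\in V$. We use Lemma \ref{transport}(a) for the first two terms. For the third, we use $\D\nabla^\perp(\mathbf a\cdot u)=\nabla^\perp D_t(\mathbf a\cdot u)+O(\g^2)$ and integrate by parts, noting that $D_t(\mathbf a\cdot u)=\mathbf a\cdot\hat u+O(|u|^2+|\nabla\Phi|)$. The result is
\begin{equation}\label{h3}
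(D_t\hat u,\phi)_\rho+\int(\dot F\Div\phi+\mu\dot\omega\curl\phi)+\mu\int_{\pO}A\hat u\cdot\phi=\mathcal R(\phi),
\end{equation}
where
\begin{align*}
|\mathcal R(\phi)|\le{}&C\int(|F|\g+\g^2)(|\nabla\phi|+|\phi|)+C\int\rho(|u||\dot u|+|u|^3)|\phi|\\
&+C\int_{\pO}(|F||u|+|u|^2+|\nabla\Phi|)|\phi|.
\end{align*}
The second integral comes from $D_t\mathbf k$ and is at most $CR^\eps(BE^{1/2}+E^{3/2})\|\phi\|_{H^1}$. By \eqref{st2} and the trace theorem, $|\mathcal R(\phi)|\le CW\|\phi\|_{H^1}$.

By \eqref{divdot},
\[
\Div\hat u=\frac{\dot F}\nu-2\det\nabla u+q_1,\qquad\curl\hat u=\dot\omega+q_2,
\]
where $|q_2|\le C\g^2$ and
\[
\sqrt\nu\,|q_1|\le C(|F|+P)|d|+C\sqrt\nu\,(|\rho-b|+|u|\g).
\]
Thus $\|\sqrt\nu\,q_1\|_2+\|q_2\|_2\le CW$ by \eqref{S} and \eqref{st2}. A direct estimate of the determinant would lose a power of $R$. Instead we use $\D\det\nabla u=\J(u,\dot u)$, which gives
\[
\int\dot F\det\nabla u=\frac d{dt}\int F\det\nabla u-\int F\J(u,\dot u).
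\]
The last integral is bounded by $CW\|\nabla\dot u\|_2$. Taking $\phi=\hat u$ in \eqref{h3} and using $A\ge0$, we find
\[
\frac d{dt}\Big(\|\hat u\|_\rho^2-4\int F\det\nabla u\Big)+\int\Big(\frac{\dot F^2}\nu+\mu\dot\omega^2\Big)\le CW\big(\|\hat u\|_{H^1}+W\big).
\]
By Lemma \ref{coer}, $\|\hat u\|_{H^1}^2\le C\int(\dot F^2/\nu+\dot\omega^2)+CW^2$. Set
\[
G=\|\hat u\|_\rho^2-4\int F\det\nabla u+C_1RE^2.
\]
Lemma \ref{jac} gives $|\int F\det\nabla u|\le CHE$. With \eqref{hat}, this shows that $G$ is comparable to $B^2+RE^2$ if $C_1$ is a large constant. Finally $W^2+|(RE^2)'|\le CSG$, and \eqref{h2} follows.
\end{proof}

The next consequence is needed near $t=0$ and again in Section \ref{s4}.

\begin{lem}\label{bounded}
Suppose that $\rho\le\rho^*$ on $[0,T]$, and let $q>2$ and $\mathcal N_q=1+\|F\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}$. Then
\begin{align*}
&\sup_{[0,T]}(\Gamma+tB^2)+\int_0^T\big(B^2+t\|\dot u\|_{H^1}^2\big)dt\\
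&\qquad+\int_0^T\big(\mathcal N_q^{1+1/q}+t\mathcal N_q^2+\|F\|_\infty^{3/2}+\|\omega\|_\infty^{3/2}\big)dt\le C(\rho^*,q,T).
\end{align*}
The constant is nondecreasing in $T$.
\end{lem}
\begin{proof}
Choose $R$ in terms of $\rho^*$ so that \eqref{S} holds. Then $\int_0^TE\,dt\le C$. By \eqref{h1}, $E$ is bounded and $S$ and $G$ are integrable. Multiplying \eqref{h2} by $t$ and applying Gronwall's inequality bounds the first line.

By \eqref{divcurl} and \eqref{st2},
\begin{equation}\label{W1p}
\|u\|_{W^{1,p}}\le C_p(1+B)\qquad(p<\infty).
\end{equation}
So \eqref{ell} and interpolation give $\mathcal N_q\le C(1+B+B^\vartheta\|\dot u\|_{H^1}^{1-\vartheta})$ for any $0<\vartheta<2/q$. By H\"older's inequality in time, $\sqrt t\,\mathcal N_q\in L^2$ and $\mathcal N_q\in L^s$ for all $s<q/(q-1)$. This range includes $s=1+1/q$. Finally, the Gagliardo--Nirenberg inequality gives $\|F\|_\infty+\|\omega\|_\infty\le C\mathcal N_4^{2/3}$.
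\end{proof}

We now introduce the reference velocities. At each time consider the form
\[
a(v,w)=\int(\nu\Div v\Div w+\mu\curl v\curl w)\qquad(v,w\in V),
\]
and write $a(v)=a(v,v)$. Let $\Lam$ be the associated nonnegative self-adjoint operator on $L^2(\rho\,dx)$. For $v$ in its domain, the functions $F_v=\nu\Div v$ and $\omega_v=\curl v$ satisfy
\begin{equation}\label{Lv}
-\rho\Lam v=\nabla F_v+\mu\nabla^\perp\omega_v,\qquad F_v\in H^1,\quad\omega_v\in H_0^1.
\end{equation}
Indeed, testing with tangent gradient fields gives $F_v-\bar F_v=-\Q(\rho\Lam v)$, and the rest follows. Under \eqref{S} we therefore have
\begin{equation}\label{Lv2}
\begin{aligned}
\|F_v\|_{H^1}+\|\omega_v\|_{H^1}&\le C\big(R^{1/2}\|\Lam v\|_\rho+R^\eps a(v)^{1/2}\big),\\
\|F_v\|_2+\|\omega_v\|_2&\le R^\beta a(v)^{1/2}.
\end{aligned}
\end{equation}
For a time-independent parameter $0<\tau\le1$, define
\[
U_\tau=(1+\tau\Lam)^{-1}u,\qquad v_\tau=u-U_\tau,\qquad Z_\tau=D_tU_\tau.
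\]
Elliptic regularity gives $U_\tau\in C([0,T];W^{2,4})$. Difference quotients in the weak formulation then give $\partial_tU_\tau\in L^\infty(0,T;V)$, so $Z_\tau(t)\in H^1$. We also put
\[
\sigma_\tau=\tau^{-1/2}\|v_\tau\|_\rho=\tau^{1/2}\|\Lam U_\tau\|_\rho,\qquad m_\tau=\min\{E^{1/2},\tau^{-1/2}\},\qquad\tau_0=\frac1{RE},\qquad\ell=L^{1/2}.
\]
Under \eqref{S} we have $a(u)\le CE$ and $\|u\|_\rho\le C$. The spectral theorem and Lemma \ref{coer} give
\begin{equation}\label{spec}
\sigma_\tau+a(U_\tau)^{1/2}+\|U_\tau\|_{H^1}\le Cm_\tau,\qquad\int_0^1\sigma_\tau^2\frac{d\tau}\tau\le a(u)\le CE.
\end{equation}
The second bound uses $\int_0^\infty s^2(1+\tau s)^{-2}d\tau=s$.

\begin{lem}\label{frame}
Under \eqref{S},
\begin{equation}\label{Z}
\|Z_\tau\|_\rho\le C\min\{B,(E/\tau)^{1/2}\}+C(RE)^{1/2}\big(m_\tau+L^{1/2}\sigma_\tau\big).
\end{equation}
Consequently,
\begin{equation}\label{Zsum}
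R^{1/2}\sup_{0<\tau\le1}\|Z_\tau\|_\rho+R^{1/2}\int_{e^{-2\ell}\tau_0}^1\|Z_\tau\|_\rho\frac{d\tau}\tau\le CS.
\end{equation}
\end{lem}
\begin{proof}
We drop the index $\tau$ and argue by duality. Let $\|\psi\|_\rho=1$ and $\phi=(1+\tau\Lam)^{-1}\psi$. Then $\|\phi\|_\rho\le1$, $a(\phi)\le1/\tau$ and $\|\Lam\phi\|_\rho\le1/\tau$. By \eqref{Lv2}, \eqref{divcurl}, \eqref{gn} and Lemma \ref{coer},
\begin{equation}\label{phi}
\|\phi\|_{H^1}\le\frac C{\tau^{1/2}},\qquad\|F_\phi\|_{H^1}+\|\omega_\phi\|_{H^1}\le\frac{CR^{1/2}}\tau,\qquad\|\nabla\phi\|_4^2\le\frac{CR^{\beta+1/2}}{\tau^{3/2}}.
\end{equation}

Apply $\D$ to $\rho(U-u)=\tau(\nabla F_U+\mu\nabla^\perp\omega_U)$, test with $\phi$, and use Lemma \ref{transport}(a). By \eqref{comm} and \eqref{law},
\[
\dot F_U=\nu\big(\Div Z+\J(u,U)\big)+O(|d||F_U|),\qquad\dot\omega_U=\curl Z+\J(u,U^*)-d\,\omega_U.
\]
By \eqref{Lv},
\[
\int(F_\phi\Div Z+\mu\omega_\phi\curl Z)=(Z,\Lam\phi)_\rho+\int_{\pO}F_\phi Z\cdot n,
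\]
and $|Z\cdot n|\le C|u||U|$ on $\pO$. Since $\phi+\tau\Lam\phi=\psi$, we arrive at
\[
|(Z,\psi)_\rho|\le|(\dot u,\phi)_\rho|+C\tau(I_1+I_2),
\]
where
\begin{align*}
I_1&=\Big|\int F_\phi\J(u,U)\Big|+\Big|\int\omega_\phi\J(u,U^*)\Big|+\int_{\pO}|F_\phi||u||U|,\\
I_2&=\int(|F_U|+|\omega_U|)|\nabla u||\nabla\phi|+\int_{\pO}|F_U||u||\phi|.
\end{align*}

Clearly $|(\dot u,\phi)_\rho|\le B$. By \eqref{weak}, also $|(\dot u,\phi)_\rho|\le C(E/\tau)^{1/2}+CR^\eps$, and $R^\eps\le(RE)^{1/2}m_\tau$.

Lemma \ref{jac} applies to both Jacobian terms, because $u,U\in V$ and $\omega_\phi\in H_0^1$. With \eqref{spec} and \eqref{phi}, it gives $\tau I_1\le C(RE)^{1/2}m_\tau$.

For $I_2$, put $X=\tau^{-1/2}(R^{1/2}\sigma_\tau+R^\eps m_\tau)$. By \eqref{Lv2}, \eqref{spec} and \eqref{phi},
\[
\|F_U\|_{H^1}+\|\omega_U\|_{H^1}\le CX,\qquad(\|F_U\|_2+\|\omega_U\|_2)\|\nabla\phi\|_4^2\le CR^{2\beta+1}X\tau^{-1}.
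\]
Lemma \ref{product} and the trace theorem yield
\[
\tau I_2\le C\tau E^{1/2}L^{1/2}X\tau^{-1/2}\le C(RE)^{1/2}\big(L^{1/2}\sigma_\tau+m_\tau\big).
\]
This proves \eqref{Z}. The bound for the supremum in \eqref{Zsum} follows from \eqref{HS} and \eqref{spec}.

The interval $[e^{-2\ell}\tau_0,1/E]$ has measure $L+2\ell$ with respect to $d\tau/\tau$, and $m_\tau=\tau^{-1/2}$ to its right. Hence \eqref{spec} and the Cauchy--Schwarz inequality give
\begin{equation}\label{msum}
\int_{e^{-2\ell}\tau_0}^1m_\tau\frac{d\tau}\tau\le CLE^{1/2},\qquad\int_{e^{-2\ell}\tau_0}^1\sigma_\tau\frac{d\tau}\tau\le CL^{1/2}E^{1/2}.
\end{equation}
In the first term of \eqref{Z}, use $B$ for $\tau\le\tau_0$ and $(E/\tau)^{1/2}$ for $\tau\ge\tau_0$. The integral term in \eqref{Zsum} is then at most $C(\ell R^{1/2}B+RLE)\le CS$.
\end{proof}

The following functional measures $u-U_\tau$ at all time scales at once. For a constant $K\ge3$, let
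\[
\B=\int_0^1\Big[\big(1+R\|v_\tau\|_\rho^2\big)^{1/2}-1\Big]\frac{d\tau}\tau,\qquad\Psi=\B+\log G+K\log E\ge0.
\]
We write $\Psi_R$, $\B_R$, $E_R$, $G_R$ when the dependence on $R$ matters.

\begin{lem}\label{lyap}
The constant $K$ can be fixed so that, under \eqref{S},
\begin{equation}\label{Psi}
\Psi'+S+c\,\frac{\|\dot u\|_{H^1}^2}G\le CRLE.
\end{equation}
If in addition $E+B\le R^4$, then $\Psi\le CR^{1/2}L$. If \eqref{S} holds with $R/2$ in place of $R$, then
\begin{equation}\label{double}
\Psi_R\le\sqrt2\,\Psi_{R/2}+CL.
\end{equation}
\end{lem}
\begin{proof}
The time derivative of the integrand of $\B$ is
\[
\frac{R(\dot u-Z_\tau,v_\tau)_\rho}{(1+R\|v_\tau\|_\rho^2)^{1/2}}.
\]
For $\tau\le\tau_0$, its modulus is at most $C(\tau/\tau_0)^{1/2}R^{1/2}(B+\|Z_\tau\|_\rho)\le C(\tau/\tau_0)^{1/2}S$. This also justifies differentiation under the integral.

For $\tau\ge\tau_0$, write $\dot u=\tilde u+\nabla\Phi$. By \eqref{weak}, \eqref{st1} and \eqref{spec},
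\[
(\tilde u,u)_\rho=-\Gamma+\int Pd\le C\Pi,\qquad|(\tilde u,U_\tau)_\rho|\le CE^{1/2}m_\tau.
\]
So the derivative is at most
\[
R^{1/2}\|Z_\tau\|_\rho+CRE^{1/2}m_\tau+CR\Pi+CR^{1/2+\eps}.
\]
Integrate over $[\tau_0,1]$ and use \eqref{Zsum}, \eqref{msum} and $\Pi\log(RE)\le CLE$. This gives $\B'\le CS$. Together with Lemma \ref{hoff}, it proves \eqref{Psi} for large $K$.

The bound $\|v_\tau\|_\rho\le C\min\{(\tau E)^{1/2},1\}$ gives $\B\le CR^{1/2}(1+\log E)$, which proves the second claim. For $x\ge0$,
\[
\sqrt{1+2x}-1\le\sqrt2\,(\sqrt{1+x}-1)+\min\{x,1\}.
\]
Hence $\B_R\le\sqrt2\,\B_{R/2}+\log E_R+CL$. Since $E_R\le2E_{R/2}$, $G_R\le CG_{R/2}$ and $K+1\le\sqrt2K$, we obtain \eqref{double}.
\end{proof}

We can now estimate the flux along a particle path. The gain is the factor $L^{-1/4}$.

\begin{prop}\label{key}
Let \eqref{S} hold on a time interval, and let $X(t)\in\overline\Om$ be a particle path. There is an absolutely continuous function $\zeta$ such that
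\[
|\zeta|\le CL^{-1/4}(\Psi+L),\qquad|F(X(t),t)-\zeta'(t)|\le CL^{-1/4}\Big(S+\frac{\|\dot u\|_{H^1}^2}G\Big).
\]
\end{prop}
\begin{proof}
All averages are centered at $X(t)$. Put
\[
r_0(t)=\frac1{RE^{1/2}},\qquad r_1=R^{-1/2},\qquad\tau=\tau(r)=Re^{-2\ell}r^2.
\]
As $r$ runs over $[r_0,r_1]$, $\tau$ runs over $[e^{-2\ell}\tau_0,e^{-2\ell}]$. Define
\[
\Delta_rg=\av g_r-\av g_{e^\ell r},\qquad\xi_\tau=\Q(\rho v_\tau),\qquad\zeta=\frac1\ell\int_{r_0}^{r_1}\Delta_r\xi_{\tau(r)}\frac{dr}r.
\]
By \eqref{m1}, for any field $v$,
\begin{equation}\label{block}
|\Delta_r\Q(\rho v)|\le C\ell^{1/2}R^{1/2}\|v\|_\rho.
\end{equation}
Since $R^{1/2}\|v_\tau\|_\rho\le(1+R\|v_\tau\|_\rho^2)^{1/2}$, we get
\[
|\zeta|\le C\ell^{-1/2}\big(\B+\log(e^{2\ell}RE)\big)\le CL^{-1/4}(\Psi+L).
\]

\emph{Step 1: the derivative of $\zeta$.} Let $g=\Q(\rho\dot u)$. We apply Lemma \ref{transport}(b),(c) and \eqref{m2} to $\xi_\tau$. The constant $\overline{\xi_\tau d}$ is annihilated by $\Delta_r$, so
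\[
\frac d{dt}\Delta_r\xi_\tau=\Delta_rg-\Delta_r\Q(\rho Z_\tau)+e_r,
\]
where
\[
|e_r|\le CR^{1/2}\|v_\tau\|_\rho\sum_{r'\in\{r,e^\ell r\}}\frac{\|\nabla u\|_2+|u(X)-\av u_{r'}|}{r'}.
\]
By \eqref{m1}, \eqref{st2} and \eqref{HS},
\[
|u(X)-\av u_{r_0}|\le C(r_0W)^{1/2}\le C(S/R)^{1/2},\qquad\|\nabla u\|_2\le C(S/R)^{1/2}.
\]
Using \eqref{m1} to pass from $r_0$ to $r'$, and $\|v_\tau\|_\rho\le C\min\{(\tau E)^{1/2},1\}$, we obtain
\[
|e_r|\le Ce^{-\ell}(RES)^{1/2}\Big(1+\log\frac r{r_0}\Big)^{1/2}\min\Big\{1,\frac{e^\ell R^{1/2}r_0}r\Big\}.
\]
Therefore $\int_{r_0}^{r_1}|e_r|\,dr/r\le CLe^{-\ell}S\le CL^{-1/4}S$.

By \eqref{block} and \eqref{Zsum},
\[
\frac1\ell\int_{r_0}^{r_1}|\Delta_r\Q(\rho Z_\tau)|\frac{dr}r\le C\ell^{-1/2}S=CL^{-1/4}S.
\]
Finally, $|r_0'/r_0|\le CS$ by \eqref{h1}, and $|\Delta_r\xi_\tau|\le C\ell^{1/2}e^{-\ell}$ at $r=r_0$ by \eqref{block}. So the moving endpoint contributes at most $Ce^{-\ell}S$ to $\zeta'$. The integral of $\Delta_rg$ telescopes, and we conclude that
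\begin{equation}\label{tele}
\zeta'=\frac1\ell\int_{r_0}^{e^\ell r_0}\av g_r\frac{dr}r-\frac1\ell\int_{r_1}^{e^\ell r_1}\av g_r\frac{dr}r+O(L^{-1/4}S).
\end{equation}

\emph{Step 2: the large scales.} By \eqref{S}, $\|F\|_{3/2}\le\|\nu\|_3^{1/2}E^{1/2}\le CR^\eps E^{1/2}$. By \eqref{rep}, the same bound holds for $\|g\|_{3/2}$. Hence, for $r\ge r_1$,
\[
|\av g_r|\le Cr_1^{-4/3}\|g\|_{3/2}\le CR^{2/3+\eps}E^{1/2}\le CL^{-1}S.
\]

\emph{Step 3: the small scales.} Let $r_0\le r\le e^\ell r_0$. Use \eqref{m1} between $r$ and $e^{-\ell}r_0$, and \eqref{m3} at the radius $e^{-\ell}r_0$. This gives
\begin{align*}
|g(X)-\av g_r|&\le C\ell^{1/2}R^{1/2}B+Ce^{-\ell}E^{-1/2}\|\nabla\dot u\|_2\\
&\le CL^{-1/4}S+Ce^{-\ell}\Big(\frac{\|\dot u\|_{H^1}^2}G+\frac GE\Big),
\end{align*}
where we used \eqref{HS}. Note that $G/E\le CS$. Finally, by \eqref{rep} and \eqref{st2},
\[
|F(X)-g(X)|\le|\bar F|+C\|\nabla h\|_4\le C\big(R^\eps E^{1/2}+W^{1/2}\big)\le CL^{-1}S.
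\]
Inserting Steps 2 and 3 into \eqref{tele} proves the proposition.
\end{proof}

\begin{prop}\label{density}
Every regular solution satisfies \eqref{mainbound}.
\end{prop}
\begin{proof}
Let $\eta,\delta\in(0,1)$ be small constants, to be chosen below. Call a time \emph{$R$-good} if at that time
\[
\rho\le R,\qquad Y\le R^{\beta+1},\qquad\Psi_R\le\eta R.
\]
By Lemma \ref{moment}(a), the first two conditions imply \eqref{S}.

\emph{Claim.} For $R$ large, if $t_0$ is $R/2$-good and $\int_{t_0}^{t_1}(\Gamma+\chi)\,dt\le\delta/L$, then every $t\in[t_0,t_1]$ is $R$-good.

Let $t_2$ be the first time in $[t_0,t_1]$ at which $\|\rho\|_\infty=R$, and let $t_2=t_1$ if there is none. By Lemma \ref{moment}, both $Y\le R^{\beta+1}$ and \eqref{S} hold on $[t_0,t_2]$.

\emph{Step 1: the bound for $\Psi$.} Let $t\in[t_0,t_2]$. If $t_0\le s\le t\le s+2R^{-1/2}$, then \eqref{st1} gives
\begin{equation}\label{short}
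RL\int_s^tE\,dt'\le C\delta R+CR^{1/2+\eps}L.
\end{equation}
If $t\le t_0+2R^{-1/2}$, take $s=t_0$. Then $\Psi_R(s)\le\eta R/\sqrt2+CL$ by \eqref{double}.

Otherwise choose $s_1\in[t-2R^{-1/2},t-R^{-1/2}]$ with $\Gamma(s_1)\le R^{1/2}$. By \eqref{h1} and \eqref{short}, $\int_{s_1}^tS\,dt'\le CR$. So there is $s\in[s_1,t]$ with $S(s)\le CR^{3/2}$. At this time $E+B\le R^4$, and Lemma \ref{lyap} gives $\Psi(s)\le CR^{1/2}L$.

In both cases \eqref{Psi} and \eqref{short} yield
\[
\Psi(t)\le\frac{\eta R}{\sqrt2}+C\delta R+CR^{1/2+\eps}L\le\eta R,
\]
provided that $C\delta\le\eta/4$ and $R$ is large.

\emph{Step 2: the density stays below $R$.} Suppose that $\rho(X(t_2),t_2)=R$ on some particle path. Let $s\in[t_0,t_2)$ be the last time at which $\rho(X(s),s)=R/2$. By \eqref{eqs}, Proposition \ref{key} and \eqref{Psi}, along this path
\[
\frac d{dt}\big(\theta(\rho)+\zeta+CL^{-1/4}\Psi\big)+P\le CRL^{3/4}(\Gamma+\Pi).
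\]
If $\gamma>1$, then $CRL^{3/4}\Pi\le(R/2)^\gamma\le P$ on $[s,t_2]$, because $1+\eps<\gamma$. If $\gamma=1$, then $\Pi=\chi$. We integrate over $[s,t_2]$ and use \eqref{law} and Step 1 to obtain
\[
cRL^{-1/4}\le\theta(R)-\theta(R/2)\le CL^{-1/4}(\eta R+\delta R+L).
\]
Here $c$ and $C$ do not depend on $\eta$ or $\delta$. Choosing $\eta$ small, then $\delta$ small, and then $R$ large gives a contradiction. Thus $t_2=t_1$, and the claim is proved.

\emph{Step 3: the initial layer.} Let $\rho^*=2\|\rho_0\|_\infty$. As long as $t\le1$ and $\rho\le\rho^*$, Lemma \ref{bounded} gives $\int_0^t\|F\|_\infty\,dt'\le Ct^{1/3}$. Since $\theta(\rho^*)-\theta(\rho^*/2)\ge2\mu\log2$, \eqref{eqs} shows that $\rho<\rho^*$ on $[0,\min\{T,T_0\}]$. Here $T_0>0$ depends only on the data. On this interval, \eqref{mainbound} follows from Lemma \ref{bounded}.

If $T>T_0$, the same lemma bounds $\Gamma(T_0)$ and $B(T_0)$, and \eqref{mo1} bounds $Y(T_0)$. By Lemma \ref{lyap}, $T_0$ is $R_0$-good for a large $R_0$ depending only on the data.

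\emph{Step 4: iteration.} Put $R_j=2^jR_0$. Define $T_j$ by
\[
\int_{T_{j-1}}^{T_j}(\Gamma+\chi)\,dt=\frac\delta{\log R_j},
\]
and stop with $T_j=T$ when the remaining integral is smaller than this. By the claim, every time in $[T_{j-1},T_j]$ is $R_j$-good. Now $\sum_j1/\log R_j=\infty$, whereas $\int_0^T(\Gamma+\chi)\,dt\le C+\chi T$. So the process stops after a number of steps bounded in terms of $C+\chi T$. This bounds $\rho$ and $\Psi$, and hence $E$ and $\|u\|_{H^1}$.
\end{proof}

\section{A Priori Estimates (II): Derivatives of the Solution}\label{s4}

With the density bounded, we proceed as in \cite{HL,FLL,DZ}. Constants may now depend on $T$, but still not on $\inf\rho_0$.

\begin{lem}\label{lower}
A regular solution satisfies the conclusion of Lemma \ref{bounded}, the estimate \eqref{W1p}, and
\[
\int_0^T\big(\|F\|_{H^1}^2+\|\omega\|_{H^1}^2+t\|\dot F\|_2^2+t\|u_t\|_2^2\big)dt\le C,\qquad\inf_{\Om\times(0,T)}\rho\ge C^{-1}\inf_\Om\rho_0.
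\]
\end{lem}
\begin{proof}
Lemma \ref{bounded} applies by Proposition \ref{density}. The integral bound follows from \eqref{st2}, \eqref{divdot} and $u_t=\dot u-u\cdot\nabla u$. The lower bound follows from $D_t\log\rho=-d$ and $\|d\|_\infty\le C(1+\|F\|_\infty)$.
\end{proof}

\begin{lem}\label{higher}
Let $q>2$. With a constant that also depends on $q$, $\lambda$ and $\|\rho_0\|_{W^{1,q}}$,
\begin{align*}
&\sup_{[0,T]}\big(\|\rho\|_{W^{1,q}}+\|\rho_t\|_2+t\|u\|_{H^2}^2\big)\\
&\qquad+\int_0^T\big(\|u\|_{W^{2,q}}^{1+1/q}+t\|u\|_{W^{2,q}}^2+t\|u_t\|_{H^1}^2+\|u_t\|_\rho^2\big)dt\le C.
\end{align*}
\end{lem}
\begin{proof}
The function $\Theta=\int_0^\rho\nu(z)\,dz$ satisfies $D_t\Theta=-\rho(F+P)$. The quantity $y=e+\|\nabla\Theta\|_q$ is comparable to $1+\|\nabla\rho\|_q$. Differentiating the equation for $\Theta$ gives
\[
y'\le C(\mathcal N_q+\|\nabla u\|_\infty)y.
\]
From \eqref{divcurl} and $d=(F+P)/\nu$ we get $\|u\|_{W^{2,q}}\le C\mathcal N_qy$. Then \eqref{bkm} yields
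\[
(\log y)'\le C\mathcal N_q\big(\log y+\log(e+\mathcal N_q)\big).
\]
Since $\mathcal N_q\in L^{1+1/q}(0,T)$, $y$ is bounded. Consequently
\begin{equation}\label{u2}
\|u\|_{W^{2,q}}\le C\mathcal N_q,\qquad\|u\|_{H^2}\le C(1+B).
\end{equation}
The remaining bounds follow from Lemma \ref{bounded}, the continuity equation, and the inequalities $\|u\cdot\nabla u\|_2\le C\|u\|_{H^2}$ and $\|u\cdot\nabla u\|_{H^1}\le C\|u\|_{W^{2,q}}$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s5}

\begin{prop}\label{global}
The solution in Lemma \ref{local} is global.
\end{prop}
\begin{proof}
Suppose that its maximal time $T^*$ is finite. Since $G(0)<\infty$, \eqref{h2} shows that $B$ is bounded on $[0,T^*)$ and that $\dot u\in L^2(0,T^*;H^1)$. By Lemma \ref{lower}, Lemma \ref{higher} with $q=4$, and \eqref{u2}, the quantities $\|\rho^{-1}\|_\infty$, $\|\rho\|_{W^{1,4}}$ and $\|u\|_{H^2}$ are bounded. Also $u\in L^1(0,T^*;W^{2,4})$.

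Elliptic regularity in \eqref{rep} gives $\|F\|_{H^2}\le C(1+\|\dot u\|_{H^1})$. Differentiating the first equation of \eqref{eqs} twice, we obtain
\[
\frac d{dt}\|\theta(\rho)\|_{H^2}\le C\big(1+\|u\|_{W^{2,4}}\big)\big(1+\|\theta(\rho)\|_{H^2}\big)+C\|F\|_{H^2}.
\]
So $\|\rho\|_{H^2}$ is bounded, and Lemma \ref{local} extends the solution beyond $T^*$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Choose smooth positive $b^j\to b$ and $\rho_0^j\to\rho_0$ in $W^{1,q}$. As in \cite{DZ}, multiply $\rho_0^j$ by a constant tending to $1$ so that $\int\rho_0^j=\int b^j$. Choose $u_0^j\in H^2$ satisfying \eqref{bc} with $u_0^j\to u_0$ in $H^1$. This is possible because the domain of the Lam\'e operator with these boundary conditions is dense in its form domain $V$.

Proposition \ref{global} gives global regular solutions $(\rho^j,u^j,\Phi^j)$. They satisfy \eqref{mainbound} and Lemma \ref{higher} uniformly in $j$. By the Aubin--Lions lemma, along a subsequence $\rho^j$ converges uniformly on $\overline\Om\times[0,T]$, and $u^j$ converges in $L^2(0,T;H^1)$, for every $T$. The limit is a strong solution with the same bounds.

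Since $u\in L^1(0,T;W^{2,q})$, the continuity equation gives $\rho\in C([0,T];W^{1,q})$. The functions $(\rho^ju^j)_t$ are bounded in $L^2(0,T;L^2)$, so $\rho u\in C([0,T];L^2)$ and it takes the value $\rho_0u_0$ at $t=0$. The statements on $\Phi$ follow from elliptic regularity.

For uniqueness we use a weighted energy argument; compare \cite{Ger}. Let $(\rho_i,u_i,\Phi_i)$, $i=1,2$, be solutions in the class \eqref{class} with the same data. Put $\varrho=\rho_1-\rho_2$ and $v=u_1-u_2$. Then $\varrho_t+\Div(\varrho u_2)=-\Div(\rho_1v)$, and therefore
\[
\|\varrho(t)\|_2^2\le Ct\int_0^t\|v\|_{H^1}^2\,ds.
\]
Test the difference of the momentum equations with $v$. The functions $\lambda$ and $P$ are locally Lipschitz, and $\|\nabla(\Phi_1-\Phi_2)\|_2\le C\|\varrho\|_2$. With Lemma \ref{coer} we get
\[
\frac d{dt}\|v\|_{\rho_1}^2+c\|v\|_{H^1}^2\le C\big(1+\|\nabla u_2\|_\infty\big)\|v\|_{\rho_1}^2+C\big(1+\|\dot u_2\|_4^2+\|\nabla u_2\|_\infty^2\big)\|\varrho\|_2^2.
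\]
The functions $\|\nabla u_2\|_\infty$ and $t(\|\dot u_2\|_4^2+\|\nabla u_2\|_\infty^2)$ are integrable in time. Also $\|v\|_{\rho_1}\to0$ as $t\to0$, because $\rho_1v=\rho_1u_1-\rho_2u_2-\varrho u_2$. Gronwall's inequality for $\|v\|_{\rho_1}^2+c\int_0^t\|v\|_{H^1}^2\,ds$ gives $v=0$ and $\varrho=0$.\qed

\subsection{Proof of Theorem \ref{thm2}}
Approximate the data as above, except that now $\rho_0^j$ is bounded in $L^\infty$, $\rho_0^j\to\rho_0$ in $L^2$, and $\liminf_j\inf\rho_0^j\ge\inf\rho_0$. The estimates \eqref{mainbound} and Lemma \ref{lower} hold uniformly, say with $\rho^j\le\rho^*$. They bound $u_t^j$ and $F_t^j$ in $L^2(s,T;L^{3/2})$ for every $s>0$. Along a subsequence, therefore, $u^j\to u$ and $F^j\to F$ strongly in $L^2(\Om\times(0,T))$, and $\rho^j(t)\rightharpoonup\rho(t)$ for every $t$. Moreover $F\in L^{3/2}(0,T;L^\infty)$.

The limit $\rho$ is a renormalized solution of the continuity equation, and it belongs to $C([0,T];L^p)$ \cite{DL,Lions}. Hence
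\[
\int(\rho^j\log\rho^j-\rho\log\rho)(t)=-\int_0^t\!\!\int(\rho^j-\rho)\Div u^j+o(1).
\]
Put $\mathfrak d(z)=(F+z^\gamma)/\nu(z)$. Then $\Div u^j-\mathfrak d(\rho^j)\to0$ in $L^2$, and $\int_0^t\!\int(\rho^j-\rho)\mathfrak d(\rho)\to0$. So we may replace $\Div u^j$ above by $\mathfrak d(\rho^j)-\mathfrak d(\rho)$, whose modulus is at most $C(1+|F|)|\rho^j-\rho|$.

The function $z\log z-z^2/(2\rho^*)$ is convex on $[0,\rho^*]$. By weak lower semicontinuity and Fatou's lemma, $y(t)=\limsup_j\|\rho^j(t)-\rho(t)\|_2^2$ satisfies
\[
y(t)\le C\int_0^t(1+\|F\|_\infty)\,y\,ds.
\]
Thus $y=0$. It follows that $\rho^j\to\rho$ and $\nabla\Phi^j\to\nabla\Phi$ strongly in $L^p(\Om\times(0,T))$ for all $p<\infty$, and every term of the weak formulation converges. The stated bounds are inherited from Lemma \ref{lower}.\qed

\subsection{Proof of Corollary \ref{cor}}
By \eqref{mainbound}, $\rho\le\rho^*$ for all time. So our solution also solves the problem with bulk viscosity
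\[
\tilde\lambda(s)=\lambda(s)+(s-\rho^*)_+^3.
\]
This law belongs to $C^1([0,\infty))\cap C^2((0,\infty))$ and satisfies $|s\tilde\lambda'|\le C(1+\tilde\lambda)$. Its primitive \eqref{theta} grows at least like $s^3$. For such a law, and under the assumptions of the corollary, \cite[Theorems 1.1 and 1.2]{WZ} provide a strong solution satisfying \eqref{decay}. That solution has the regularity used in our uniqueness argument, which requires of the bulk viscosity only that it be nonnegative and locally Lipschitz. The two solutions therefore coincide.\qed

\begin{thebibliography}{99}
\bibitem{BKM} J.\,T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984).
\bibitem{CL} G. Cai, J. Li, Existence and exponential growth of global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D bounded domains, Indiana Univ. Math. J. 72 (2023).
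\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces, J. Math. Pures Appl. 72 (1993).
\bibitem{DW} R. Danchin, S. Wang, Global unique solutions for the inhomogeneous Navier--Stokes equations with only bounded density, in critical regularity spaces, Comm. Math. Phys. 399 (2023).
\bibitem{Des} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, Comm. Partial Differential Equations 22 (1997).
\bibitem{DL} R.\,J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
\bibitem{DZ} Y. Du, H. Zhao, Global existence of strong and weak solutions to the 2D compressible Navier--Stokes--Poisson system in bounded domains with large data and vacuum, arXiv:2610.13618.
\bibitem{FHL} J. Fan, X. Huang, M. Lei, Global strong solvability of the two-dimensional compressible Navier--Stokes equations for large initial data, arXiv:2611.29893.
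\bibitem{FJL} X. Fan, S. Jiang, J. Li, The compressible Navier--Stokes equations on the multi-connected domains, arXiv:2407.01901.
\bibitem{FJLL1} X. Fan, S. Jiang, J. Li, B. L\"u, Global dynamics of large smooth solutions to the two-dimensional compressible Navier--Stokes system with Navier-slip boundary conditions, arXiv:2611.20264.
\bibitem{FJLL2} X. Fan, S. Jiang, J. Li, B. L\"u, Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity, arXiv:2611.20577.
\bibitem{FLL} X. Fan, J. Li, J. Li, Global existence of strong and weak solutions to 2D compressible Navier--Stokes system in bounded domains with large data and vacuum, Arch. Ration. Mech. Anal. 245 (2022).
\bibitem{FLW} X. Fan, J. Li, X. Wang, Large-time behavior of the 2D compressible Navier--Stokes system in bounded domains with large data and vacuum, arXiv:2310.15520.
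\bibitem{Ger} P. Germain, Weak-strong uniqueness for the isentropic compressible Navier--Stokes system, J. Math. Fluid Mech. 13 (2011).
\bibitem{HP} J. Han, Y. Peng, Global strong solutions and large-time behavior for the two-dimensional Navier--Stokes--Poisson system with general bulk viscosity, arXiv:2611.22860.
\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995).
\bibitem{HL} X. Huang, J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data, J. Math. Pures Appl. 106 (2016).
\bibitem{JWX} Q. Jiu, Y. Wang, Z. Xin, Global well-posedness of 2D compressible Navier--Stokes equations with large data and vacuum, J. Math. Fluid Mech. 16 (2014).
\bibitem{LS} Q. Lei, X. Song, Global existence and large-time behavior of strong solutions to the two-dimensional full compressible Navier--Stokes equations with degenerate heat conductivity and large initial data, arXiv:2611.33110.
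\bibitem{LLY} Q. Li, Z. Liang, Z. Ye, Global large-data strong solutions to the 2D barotropic compressible Navier--Stokes equations with linear bulk viscosity, arXiv:2611.29247.
\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2, Oxford University Press, 1998.
\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980).
\bibitem{Per} M. Perepelitsa, On the global existence of weak solutions for the Navier--Stokes equations of compressible fluid flows, SIAM J. Math. Anal. 38 (2006).
\bibitem{SS} R. Salvi, I. Stra\v skraba, Global existence for viscous compressible fluids and their behavior as $t\to\infty$, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 40 (1993).
\bibitem{Sol} V.\,A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, J. Soviet Math. 14 (1980).
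\bibitem{VK} V.\,A. Vaigant, A.\,V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, Siberian Math. J. 36 (1995).
\bibitem{Wahl} W. von Wahl, Estimating $\nabla u$ by $\Div u$ and $\curl u$, Math. Methods Appl. Sci. 15 (1992).
\bibitem{WZ} H. Wang, R. Zhang, Global strong solutions and large-time behavior for the two-dimensional compressible Navier--Stokes--Poisson system with general bulk viscosity and Navier slip boundary conditions, arXiv:2611.23145.
\end{thebibliography}
\end{document}
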